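\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\co}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\w}[1]{\mathit{#1}}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\title{The Undecidability of ATL$^*$ with Memoryless Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating-time temporal logic ATL$^*$ quantifies over the strategies of coalitions of agents. With perfect information and perfect recall its satisfiability problem is decidable, but the corresponding question for memoryless strategies has remained open. We show that the memoryless logic is undecidable and has no recursive axiomatization, even for one agent and for the fragment ATL$^+$. The same holds for ATL with irrevocable strategies. We also determine the exact degrees of undecidability of ATL$^+$ and ATL$^*$ over finite, finitely branching and countable models. Over countable models, satisfiability is $\Sigma^1_2$-complete for one agent and $\Sigma^1_3$-complete for two or more.
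\end{abstract}

\section{Introduction}
In alternating-time temporal logic \cite{AHK}, the formula $\co{C}\gamma$ says that the coalition $C$ has a strategy that guarantees the temporal objective $\gamma$. The objective is a single temporal operator in ATL, a Boolean combination of such operators in ATL$^+$, and any linear-time formula in ATL$^*$. There are two standard readings of ``strategy'' \cite{Schobbens}. With \emph{perfect recall}, an agent's choice may depend on the whole history. With \emph{memoryless} strategies, it depends on the current state only. We assume perfect information throughout, so in the notation of \cite{Schobbens} the memoryless logics are ATL$_{\mathrm{Ir}}$, ATL$^+_{\mathrm{Ir}}$ and ATL$^*_{\mathrm{Ir}}$.

With perfect recall, satisfiability is EXPTIME-complete for ATL \cite{GvD,WLWW} and 2EXPTIME-complete for ATL$^+$ and ATL$^*$ \cite{Schewe,CDG}. The two readings agree on ATL, but not on the larger languages \cite{BJ,CDG}. Bulling and Jamroga \cite{BJ}, who compared the resulting validities, pointed out how little was known about satisfiability and axiomatization outside the basic semantics. To our knowledge, neither question has been settled for ATL$^+_{\mathrm{Ir}}$ or ATL$^*_{\mathrm{Ir}}$.

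Undecidability is known for logics in which a strategy stays in force while further strategies are quantified, such as Strategy Logic \cite{MMPV} and ATL with strategy contexts \cite{TW}. The closest result is that of Laroussinie and Markey \cite[Theorem~14]{LM}. Adapting an argument for quantified CTL \cite{French}, they proved that ATL with memoryless strategy contexts is undecidable, even on turn-based games. In ATL$^*$ there are no such contexts, since each quantifier discards the strategies chosen before it.

We show that undecidability needs neither contexts nor a second agent. For each class of models in Table~\ref{tab}, we prove that satisfiability is complete for the level shown. We also obtain undecidability for the logic IATL of irrevocable strategies \cite{AGJ}.

\begin{table}[h]
\centering
\begin{tabular}{llccc}
logic & agents & finite & finitely branching & countable\\ \hline
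ATL$^+_{\mathrm{Ir}}$ & one & $\Sigma^0_1$ & $\Sigma^1_1$ & $\Sigma^1_2$\\
ATL$^+_{\mathrm{Ir}}$ & two or more & $\Sigma^0_1$ & $\Sigma^1_2$ & $\Sigma^1_3$\\
ATL$^*_{\mathrm{Ir}}$ & one & $\Sigma^0_1$ & $\Sigma^1_2$ & $\Sigma^1_2$\\
ATL$^*_{\mathrm{Ir}}$ & two or more & $\Sigma^0_1$ & $\Sigma^1_3$ & $\Sigma^1_3$
\end{tabular}
\caption{Satisfiability with memoryless strategies.}
\label{tab}
\end{table}

Our starting point is the undecidability proof for Arbitrary Arrow Update Logic by van Ditmarsch, van der Hoek and Kuijer \cite{AAUL}. They identify two states, up to indistinguishability, by saying that no arrow-deleting update treats them differently. In this way they make directions invertible and commutative, and obtain a grid that can be tiled. A memoryless strategy also deletes arrows, and we use it for the same purpose. The difficulty is that nested modalities cannot inspect the pruned model, so we make the comparison along a single outcome. A related use of repetition-free paths as inequality tests occurs in the theory of graph queries \cite{FR}.

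Section~\ref{sec:semantics} defines the logics. Section~\ref{sec:tiling} enforces a grid and proves undecidability. Section~\ref{sec:machines} obtains the higher lower bounds by running oracle machines on the grid, and Section~\ref{sec:upper} gives the matching upper bounds.

\section{ATL$^*$ Syntax and Semantics}
\label{sec:semantics}
Fix a countably infinite set of propositional variables and a nonempty finite set $\Ag=\{1,\dots,|\Ag|\}$ of agents.

\begin{definition}
The state formulas $\phi$ and path formulas $\gamma$ of ATL$^*$ are given by
\begin{align*}
\phi ::= {}& p\mid\neg\phi\mid\phi\wedge\phi\mid\co{C}\gamma\\
\gamma ::= {}& \phi\mid\neg\gamma\mid\gamma\wedge\gamma\mid\X\gamma\mid\gamma\U\gamma
\end{align*}
where $p$ is a variable and $C\subseteq\Ag$. We write $\F\gamma$ for $\top\U\gamma$ and $\G\gamma$ for $\neg\F\neg\gamma$. In ATL$^+$, every objective $\gamma$ is a Boolean combination of formulas $\X\phi$ and $\phi\U\phi'$, with $\phi,\phi'$ state formulas. In ATL it is one of $\X\phi$, $\G\phi$ and $\phi\U\phi'$.
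\end{definition}

\begin{definition}
A model $\M$ consists of a set $Q$ of states, a valuation, a nonempty set of actions for each agent at each state, and a transition function $\delta$. For each state $q$ and each choice $\alpha$ of one action per agent at $q$, the state $\delta(q,\alpha)$ is a \emph{successor} of $q$.
\end{definition}

A model is \emph{finitely branching} if all its action sets are finite. It is \emph{finite} (\emph{countable}) if $Q$ and all action sets are finite (countable). A directed graph without dead ends, together with a valuation and an owner in $\Ag$ for each node, gives a \emph{turn-based} model: the owner chooses the successor, and the other agents have one action each.

A \emph{walk} is a finite sequence of states in which each is a successor of the previous one, and a \emph{path} is an infinite such sequence. A \emph{$\beta$-walk} is a walk all of whose states satisfy $\beta$.

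\begin{definition}
A \emph{strategy} $\sigma$ for $C$ assigns to each $a\in C$ and each state $q$ an action of $a$ at $q$. A path $q_0q_1\cdots$ is an \emph{outcome} of $\sigma$ from $q_0$ if, for every $i$, we have $q_{i+1}=\delta(q_i,\alpha)$ for some $\alpha$ that agrees with $\sigma$ at $q_i$. We put
\[
\M,q\models\co{C}\gamma\quad\text{iff}\quad\text{for some strategy for $C$, all outcomes from $q$ satisfy $\gamma$.}
\]
The Boolean and temporal operators have their usual meaning, and a state formula holds on a path if it holds in $\M$ at the first state.
\end{definition}

So all strategies in this paper are memoryless. The logic IATL \cite{AGJ} has the language of ATL and the same clause, except that the subformulas of $\gamma$ are evaluated in the model in which the members of $C$ retain only the actions of the chosen strategy.

We write $\All\gamma$ for $\co{\emptyset}\gamma$, and $\Ex\gamma$ for $\neg\All\neg\gamma$. These are the ordinary quantifiers over all paths. We read $\Ex\X\phi$ as the ATL formula $\neg\All\X\neg\phi$.

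The quantifier $\co{\Ag}$ is more restrictive than $\Ex$. A strategy for $\Ag$ has a single outcome from each state, and the paths that arise in this way are exactly the \emph{positional} ones, in which $q_i=q_j$ implies $q_{i+1}=q_{j+1}$. Suppose that we ask the agents to stay in a region for one step, and to leave it later. They can do so if they find a way out at some other state. They cannot do so if the only way out is at the state where they started. This gives a test for equality of states. For propositional formulas $\beta$ and $\epsilon$, let
\[
\w{back}(\beta,\epsilon):=\neg\co{\Ag}(\X\beta\wedge(\beta\U\epsilon)).
\]

\begin{lemma}
\label{lem:back}
Suppose that $\M,q\models\beta$ and that no state reachable from $q$ satisfies $\beta\wedge\epsilon$. Then $\M,q\models\w{back}(\beta,\epsilon)$ if and only if every $\beta$-walk from $q$ whose last state has an $\epsilon$-successor ends in $q$.
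\end{lemma}
\begin{proof}
Suppose that such a walk ends in $q'\neq q$. A shortest $\beta$-walk from $q$ to $q'$ has at least one step and repeats no state. So some strategy for $\Ag$ follows it and then moves to an $\epsilon$-successor of $q'$. The outcome satisfies $\X\beta\wedge(\beta\U\epsilon)$.

Conversely, suppose that all such walks end in $q$, and that a positional path $q_0q_1\cdots$ from $q$ satisfies $\X\beta\wedge(\beta\U\epsilon)$. Then there is an $n\geq1$ such that $q_0\cdots q_{n-1}$ is a $\beta$-walk and $q_n$ satisfies $\epsilon$. Hence $q_{n-1}=q_0$, and so $q_n=q_1$. This state satisfies $\beta\wedge\epsilon$, a contradiction.
\end{proof}

\section{Reducing the Tiling Problem}
\label{sec:tiling}

\subsection{The Tiling Problem}
\begin{definition}
A \emph{tile type} assigns a color to each of the four sides of a square. Given a finite set $T$ of tile types, a \emph{tiling} is a map $\NN^2\to T$ in which adjacent sides have equal colors. It is \emph{periodic} if, for some $N>0$, it is invariant under adding $N$ to either coordinate. It is \emph{recurring} for $\tau^*\in T$ if it places $\tau^*$ at $(0,n)$ for infinitely many $n$.
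\end{definition}

We use two known results. Whether $T$ has a periodic tiling is $\Sigma^0_1$-complete \cite{GK}. Whether $T$ has a tiling that is recurring for $\tau^*$ is $\Sigma^1_1$-complete \cite{Harel}. Hardness always refers to computable many-one reductions.

\subsection{Encoding a Grid in ATL$^+$}
We color the points of the grid by their coordinates modulo $3$. If a walk uses only two of the three colors in each coordinate, it is confined to a unit cube, where no color occurs twice. Lemma~\ref{lem:back} lets us express this property, and the property in turn enforces a grid. Since Section~\ref{sec:machines} needs more dimensions and several states per point, we do the construction in that generality.

Let $e_1,\dots,e_k$ be the unit vectors of $\ZZ^k$, and let $D=\{0,\pm e_1,\dots,\pm e_k\}$. The elements of $D$ are distinct modulo $3$.

\begin{definition}
A \emph{pattern} $\Pi$ of dimension $k$ consists of a finite set $L$ of \emph{labels}, a label $o\in L$, and a set of \emph{arrows} $(\ell,d,\ell')\in L\times D\times L$. We call $d$ the \emph{displacement} of the arrow. We require that $(o,d,o)$ is an arrow for every $d\neq0$, and that every label can be reached from every other by arrows of displacement $0$.
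\end{definition}

A \emph{sort} is a pair $t=(\ell,r)\in L\times\ZZ_3^k$, and $r$ is its \emph{residue}. We write $(\ell,r)\Rightarrow(\ell',r+d)$ if $(\ell,d,\ell')$ is an arrow. For each sort $t$ we use two variables, $t$ itself and $\w{exit}_t$. A state is \emph{sorted} if it satisfies some sort. We abbreviate
\begin{align*}
\ell&:=\textstyle\bigvee_r(\ell,r), & \w{exit}_\ell&:=\textstyle\bigvee_r\w{exit}_{(\ell,r)},\\
\w{res}_r&:=\textstyle\bigvee_\ell(\ell,r), & \w{block}_r&:=\textstyle\bigvee_{b\in\{0,1\}^k}\w{res}_{r+b},\\
\w{sorted}&:=\textstyle\bigvee_t t, & \square_d\phi&:=\textstyle\bigwedge_r(\w{res}_r\to\All\X(\w{res}_{r+d}\to\phi)).
\end{align*}

\begin{definition}
Let $\w{grid}_\Pi:=(o,0)\wedge\All\G(\w{one\_sort}\wedge\w{steps}\wedge\w{exits}\wedge\w{closed})$, where $\w{one\_sort}$ says that at most one of all the variables $t$ and $\w{exit}_t$ holds, and
\begin{align*}
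\w{steps}:={}&\bigwedge_{t\Rightarrow t'}(t\to\Ex\X t')\wedge\bigwedge_{t\not\Rightarrow t'}(t\to\neg\Ex\X t')\\
\w{exits}:={}&\bigwedge_t\Big(t\to\Big(\Ex\X\w{exit}_t\wedge\bigwedge_{t'\neq t}\neg\Ex\X\w{exit}_{t'}\Big)\Big)\\
\w{closed}:={}&\bigwedge_{t,r}((t\wedge\w{block}_r)\to\w{back}(\w{block}_r,\w{exit}_t)).
\end{align*}
\end{definition}

Given the other conjuncts, Lemma~\ref{lem:back} shows that $\All\G\w{closed}$ expresses the following property of the reachable states.
\begin{equation}
\label{eq:closed}
\text{If the two ends of a $\w{block}_r$-walk have the same sort, they are equal.}
\end{equation}

The intended graph $G_\Pi$ has a node $(\ell,v)$ of sort $(\ell,v\bmod3)$ for every $\ell\in L$ and $v\in\ZZ^k$. Each arrow $(\ell,d,\ell')$ gives edges from $(\ell,v)$ to $(\ell',v+d)$. For each sort $t$ there is also a node satisfying $\w{exit}_t$, with a loop and with an edge from every node of sort $t$. If $N$ is a positive multiple of $3$, the finite graph $G^N_\Pi$ is defined in the same way over $\ZZ_N^k$.

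\begin{lemma}
\label{lem:grid1}
For any choice of owners, $\w{grid}_\Pi$ holds at $(o,0)$ in $G_\Pi$ and in $G_\Pi^N$. This remains true if we add nodes that satisfy none of the variables $t$ and $\w{exit}_t$, with edges that begin or end in the new nodes.
\end{lemma}
\begin{proof}
Only (\ref{eq:closed}) needs an argument. Along a $\w{block}_r$-walk, coordinate $i$ changes by at most $1$ per step and avoids the residue $r_i+2$. So it stays within two consecutive values, and is determined by its residue. Two nodes of the same sort on the walk are therefore equal. New nodes do not occur on such walks.
\end{proof}

\begin{lemma}
\label{lem:grid2}
Suppose $\M,q_0\models\w{grid}_\Pi$. There is a map $h:L\times\ZZ^k\to Q$ such that:
\begin{enumerate}
\item[(a)] $h(o,0)=q_0$, and $h(\ell,v)$ is reachable from $q_0$ and has sort $(\ell,v\bmod3)$;
\item[(b)] the sorted successors of $h(\ell,v)$ are exactly the states $h(\ell',v+d)$ for which $(\ell,d,\ell')$ is an arrow;
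\item[(c)] if $h(\ell,v)=h(\ell,v')$, then $h(o,v+u)=h(o,v'+u)$ for all $u\in\ZZ^k$.
\end{enumerate}
Furthermore,
\begin{enumerate}
\item[(d)] if a reachable state $q$ of residue $r$ has a successor $q'$ of residue $r'$, then there is a $(\w{res}_r\vee\w{res}_{r'})$-walk from $q'$ to $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We consider reachable states only, and begin with (d). By $\w{steps}$, the step from $q$ to $q'$ follows an arrow $(\ell,d,\ell')$, and every arrow can be followed from every state with its source label. From $q'$, follow arrows of displacement $0$ to the label $o$, then the arrow $(o,-d,o)$ if $d\neq0$, and then arrows of displacement $0$ to $\ell$. This walk uses only the residues $r$ and $r'$, which lie in a common block, and it ends in the sort of $q$. Applying (\ref{eq:closed}) to the walk preceded by $q$, we see that it ends in $q$.

Now take two $\w{block}_r$-walks that start in the same state and end in the same sort. By (d) we can undo the first one, step by step, without leaving the block, and then follow the second. So (\ref{eq:closed}) gives:
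\begin{equation}
\label{eq:conf}
\text{two such walks end in the same state.}
\end{equation}

In particular, each arrow leads from a state with its source label to a unique successor. For $d\neq0$, let $f_d$ be the function on $o$-states given by $(o,d,o)$. By (\ref{eq:closed}), $f_d$ and $f_{-d}$ are mutually inverse. By (\ref{eq:conf}), $f_{e_i}$ and $f_{e_j}$ commute. Put
\[
h(o,v):=f_{e_1}^{v_1}\cdots f_{e_k}^{v_k}(q_0),
\]
so that $h(o,v+d)=f_d(h(o,v))$. Let $h(\ell,v)$ be the state reached from $h(o,v)$ by following arrows of displacement $0$ to $\ell$. This is well defined by (\ref{eq:conf}), and (a) holds.

For (b), let $(\ell,d,\ell')$ be an arrow. The successor of $h(\ell,v)$ along this arrow has the same sort as $h(\ell',v+d)$, and both are reached from $h(o,v)$ using only the residues of $v$ and $v+d$. They are equal by (\ref{eq:conf}). By $\w{steps}$, there are no further sorted successors.

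For (c), take a sequence of arrows from $\ell$ to $o$ with total displacement $u$. Following it from $h(\ell,v)=h(\ell,v')$ leads to a unique state. By (b), this state is both $h(o,v+u)$ and $h(o,v'+u)$.
\end{proof}

By (b), every walk of sorted states that starts in $h(\ell,v)$ is the image of a walk in $G_\Pi$ that starts in $(\ell,v)$. Also, $\square_d\phi$ holds at $h(\ell,v)$ exactly if $\phi$ holds at $h(\ell',v+d)$ for all arrows $(\ell,d,\ell')$. We use these facts without further mention.

\subsection{Encoding the Tiling Problem in ATL$^+$}
Let $\Pi$ be the pattern of dimension $2$ with labels $o$ and $\w{track}$. Besides the arrows $(o,d,o)$, it has $(o,0,\w{track})$, $(\w{track},0,o)$ and $(\w{track},e_2,\w{track})$. A $\w{track}$-walk can only go north, which allows us to say that a tile occurs further up.

\begin{definition}
For a set $T$ of tile types, take a variable $p_\tau$ for each $\tau\in T$ and a variable $\w{first}$. Let $\w{east}_\tau$ and $\w{north}_\tau$ be the disjunctions of those $p_{\tau'}$ for which $\tau'$ fits to the east and to the north of $\tau$, respectively. Put
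\begin{align*}
\psi_T:={}&\w{grid}_\Pi\wedge\bigvee_\tau p_\tau\wedge\All\G\bigwedge_{\tau\neq\tau'}\neg(p_\tau\wedge p_{\tau'})\\
&\wedge\All\G\bigwedge_\tau(p_\tau\to(\square_0p_\tau\wedge\square_{e_1}\w{east}_\tau\wedge\square_{e_2}\w{north}_\tau))\\
\w{rec}:={}&\All\X(\w{track}\to\w{first})\wedge\All\G(\w{first}\to\All\X(\w{track}\to\w{first}))\\
&\wedge\All\G(\w{first}\to\co{\Ag}(\w{track}\U(\w{track}\wedge p_{\tau^*}))).
\end{align*}
\end{definition}

\begin{lemma}
\label{lem:tile1}
If $T$ has a recurring tiling, then $\psi_T\wedge\w{rec}$ has a countable model. If $T$ has a periodic tiling, then $\psi_T$ has a finite model. Both models are turn-based, with at most six successors per state.
\end{lemma}
\begin{proof}
In the first case take $G_\Pi$, with all nodes owned by agent~$1$. Make $p_\tau$ true at $(\ell,v)$ exactly if $v\in\NN^2$ carries $\tau$, and make $\w{first}$ true exactly at the nodes $(\w{track},(0,n))$ with $n\geq0$. Then $\psi_T$ holds at $(o,0)$, by Lemma~\ref{lem:grid1} and because the tiles match. The first two conjuncts of $\w{rec}$ are immediate, and the strategy of moving north on the track witnesses the third.

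In the second case, choose a period $N$ divisible by $3$ and place the tiles on $G^N_\Pi$ in the same way.
\end{proof}

\begin{lemma}
\label{lem:tile2}
If $\psi_T\wedge\w{rec}$ has a model, then $T$ has a recurring tiling. If $\psi_T$ has a finite model, then $T$ has a periodic tiling.
\end{lemma}
\begin{proof}
Let $\M,q_0\models\psi_T$, and take $h$ from Lemma~\ref{lem:grid2}. By induction on $v_1+v_2$, each $h(o,v)$ with $v\in\NN^2$ satisfies exactly one $p_\tau$, and $h(\w{track},v)$ satisfies the same one. The last conjunct of $\psi_T$ says that these types form a tiling.

If $\w{rec}$ holds, then $\w{first}$ holds at $h(\w{track},(0,n))$ for all $n\geq0$. So a $\w{track}$-walk leads from that state to $p_{\tau^*}$, which means that $\tau^*$ occurs at $(0,n')$ for some $n'\geq n$.

If $\M$ is finite, then for each $i\in\{1,2\}$ there are $m<m'$ with $h(o,me_i)=h(o,m'e_i)$. By Lemma~\ref{lem:grid2}(c), the tiling is invariant under adding $(m'-m)e_i$. A common multiple of the two differences is a period.
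\end{proof}

\begin{theorem}
\label{thm:tiling}
For any number of agents, the satisfiability problems of ATL$^+_{\mathrm{Ir}}$, ATL$^*_{\mathrm{Ir}}$ and IATL are $\Sigma^0_1$-hard over finite models. They are $\Sigma^1_1$-hard over finitely branching models, over countable models and over all models.
\end{theorem}
\begin{proof}
The formulas $\psi_T$ and $\w{rec}$ belong to ATL$^+$ and can be computed from $T$ and $\tau^*$. So Lemmas~\ref{lem:tile1} and~\ref{lem:tile2} prove the claims for the first two logics.

For IATL, replace each $\w{back}(\beta,\epsilon)$ by $\neg\co{\Ag}\X(\beta\wedge\All(\beta\U\epsilon))$. Once all agents are bound to a strategy, the only path from the next state is the remainder of the outcome. So at states satisfying $\beta\wedge\neg\epsilon$, which are the only ones where it matters, the new formula has the meaning of the old one. Every other quantifier either has the empty coalition, and leaves the model unchanged, or has only propositional arguments. Its meaning in IATL is therefore the same as before.
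\end{proof}

\section{Reducing Problems about Oracle Machines}
\label{sec:machines}
A path through a grid can be read as a run of a counter machine. The valuation supplies one oracle for this machine, and satisfiability quantifies over that oracle existentially. A strategy of agent~$1$ supplies a second oracle, over which $\neg\co{1}$ quantifies universally. Together with the quantifier over runs, this gives three alternating second-order quantifiers.

\subsection{Oracle Machines}
\begin{definition}
A \emph{machine} $P$ with $k\geq2$ counters has a finite set $L_P$ of labels and a set of arrows in $L_P\times D\times L_P$. Each label $\ell$ has a \emph{guard} $g_\ell$, which is a Boolean combination of the variables $\w{zero}_i$, $\w{pos}_i$ ($1\leq i\leq k$) and $y$. The following special labels are all distinct.
\begin{itemize}
\item There are labels $\w{start}$ and $\w{acc}$. No arrow enters $\w{start}$.
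\item Some labels may be \emph{queries}. Exactly two arrows leave a query. They have displacement $0$ and lead to its own \emph{yes-label} and \emph{no-label}, which no other arrow enters. Arrows that leave a yes-label have displacement $0$.
\item A machine \emph{with jumps} has labels $\w{up}$ and $\w{down}$. No arrow leaves $\w{up}$, and no arrow leads from $\w{down}$ to $\w{up}$ or $\w{down}$.
\end{itemize}
Finally, $P$ has an acceptance condition $\theta_P$, which is $\F\w{acc}$ or $\G\F\w{acc}$.
\end{definition}

A \emph{jump table} $J$ assigns an infinite set $J(v)$ of positive integers to each $v\in\ZZ^k$ with $v_1=0$. For $Y\subseteq\ZZ$, a \emph{$(Y,J)$-run} is an infinite sequence of pairs $(\ell,v)$ that starts with $(\w{start},0)$. Each step either follows an arrow, or jumps from some $(\w{up},v)$ with $v_1=0$ to $(\w{down},v+me_1)$ with $m\in J(v)$. Each pair must satisfy its guard, where $\w{zero}_i$ means $v_i=0$, $\w{pos}_i$ means $v_i>0$ and $y$ means $v_2\in Y$.

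The run is \emph{accepting} if its labels satisfy $\theta_P$. It \emph{agrees with} $Z\subseteq\ZZ$ if $v_2\in Z$ at all its yes-labels and $v_2\notin Z$ at all its no-labels. We say that $P$ \emph{recognizes} a binary relation $R$ on subsets of $\NN$ if, for all $Y$, $Z$ and $J$,
\[
R(Y\cap\NN,Z\cap\NN)\quad\text{iff}\quad\text{some accepting $(Y,J)$-run agrees with $Z$.}
\]

The next lemma is standard in substance. For the connections between $\Sigma^1_1$, recurrence and unbounded choice, see \cite{Harel,AP}.

\begin{lemma}
\label{lem:machines}
Let $R(n,Y,Z)$ be a relation between a number and two subsets of $\NN$. From $n$ we can compute a machine that recognizes $R(n,\cdot,\cdot)$ and has
\begin{enumerate}
\item[(a)] no jumps and condition $\F\w{acc}$, if $R$ is $\Sigma^0_2$;
\item[(b)] no jumps and condition $\G\F\w{acc}$, if $R$ is $\Sigma^1_1$;
\item[(c)] jumps and condition $\F\w{acc}$, if $R$ is $\Sigma^1_1$.
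\end{enumerate}
If $R$ does not depend on $Z$, no queries are needed.
\end{lemma}
\begin{proof}
A $\Sigma^0_2$ relation has the form $\exists a\,\forall m\,S(n,a,m)$, and a $\Sigma^1_1$ relation has the form $\exists f\in\NN^\NN\,\forall m\,S(n,\langle f(0),\dots,f(m)\rangle)$. In both cases $S$ is decided by an algorithm with oracles $Y$ and $Z$ that halts for all oracles \cite{Rogers}. Counter machines can carry out such algorithms \cite{Minsky}, consulting an oracle by copying a natural number to counter~$2$. When a test of $S$ fails, we move to an ordinary label without outgoing arrows. The restrictions on special labels are met by inserting extra labels.

For (a), guess $a$ by a loop that increments a counter and can be left at any time. Then visit $\w{acc}$, and test $S$ for $m=0,1,\dots$ in turn.

For (b), work in stages. In stage $m$, guess $f(m)$ by such a loop, test $S$, and visit $\w{acc}$. A run is accepting exactly if it completes all stages.

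For (c), use the same stages with a different way of guessing. Decrement counter~$1$ to zero, jump, and decrement it any number of times while it is positive. The remaining value is the guess. Every number can be guessed, because $J(v)$ is infinite. Every guess takes finitely many steps, so every run, being infinite, completes all stages.
\end{proof}

\subsection{Encoding Oracle Machines}
We turn $P$ into a pattern $\Pi_P$ by adding the labels $o$, $\w{seek}$, $\w{cmp}$ and $\w{fall}$, and the following arrows:
\begin{itemize}
\item $(o,d,o)$ for $d\neq0$, $(o,0,\ell)$ for all $\ell\neq o$, and $(\ell,0,o)$ for all $\ell\neq o$ except queries;
\item $(\w{start},0,\w{seek})$, $(\w{seek},d,\w{seek})$ for $d\neq0$, and $(\w{seek},0,\ell)$ for queries $\ell$;
\item $(\ell,0,\w{cmp})$ for yes-labels $\ell$, $(\w{cmp},\pm e_i,\w{cmp})$ for $i\neq2$, and $(\w{cmp},0,\ell)$ for queries $\ell$;
\item if $P$ has jumps, $(\w{down},0,\w{fall})$, $(\w{fall},-e_1,\w{fall})$ and $(\w{fall},0,\w{up})$.
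\end{itemize}
No new arrow joins two labels of $P$.

Agent~$1$ will answer the queries. The labels $\w{seek}$ and $\w{cmp}$ allow a path to visit two queries that have the same value of counter~$2$, and so to expose inconsistent answers. Jumps pass through unsorted states marked by a variable $\w{air}$. The label $\w{fall}$ serves to make jumps arbitrarily long: a positional path that descends from height $n$, jumps and then exits must land above $n$.

Let $\w{query}$, $\w{yes}$ and $\w{no}$ be the disjunctions of the labels of these kinds, and let $\w{exit}_{\w{query}}$ be the disjunction of $\w{exit}_\ell$ over the queries $\ell$. Let $\w{pad}:=\w{up}\wedge\w{zero}_1$. Let $\w{line}_r$ be the disjunction of all $\w{res}_{r'}$ such that $r'$ agrees with $r$ outside the first coordinate. We also use one more variable, $\w{out}$.

\begin{definition}
Write $\w{keep}_d(p)$ for $(p\to\square_dp)\wedge(\neg p\to\square_d\neg p)$. The formulas $\chi^1_P$ and $\chi^2_P$ are given by
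\begin{align*}
\chi_P^1:={}&\w{base}\wedge\All\X(\w{start}\to\All\neg\w{accept})\\
\chi_P^2:={}&\w{base}\wedge\All\X(\w{start}\to\neg\co{1}\neg(\w{quit}\vee\w{clash}\vee\w{accept}))
\end{align*}
where
\begin{align*}
\w{base}:={}&\w{grid}_{\Pi_P}\wedge\bigwedge_i\w{zero}_i\wedge\All\G\Big(\bigwedge_i\w{count}_i\wedge\w{oracles}\wedge\bigwedge_{j=1}^4\w{jump}_j\Big)\\
\w{count}_i:={}&\neg(\w{zero}_i\wedge\w{pos}_i)\wedge\bigwedge_{d:\,d_i=0}(\w{keep}_d(\w{zero}_i)\wedge\w{keep}_d(\w{pos}_i))\\
&\wedge((\w{zero}_i\vee\w{pos}_i)\to\square_{e_i}\w{pos}_i)\\
&\wedge(\neg(\w{zero}_i\vee\w{pos}_i)\to\square_{e_i}\neg\w{pos}_i)\\
\w{oracles}:={}&\bigwedge_{d:\,d_2=0}\w{keep}_d(y)\wedge(\w{query}\to(\co{1}\X\w{yes}\wedge\co{1}\X\w{no}))\\
\w{jump}_1:={}&\neg(\w{air}\wedge\w{out})\wedge(\w{sorted}\to\neg(\w{air}\vee\w{out}))\\
\w{jump}_2:={}&(\w{sorted}\to(\w{pad}\leftrightarrow\Ex\X\w{air}))\wedge(\w{pad}\to\Ex\X\w{out})\\
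\w{jump}_3:={}&\bigwedge_r\big((\w{pad}\wedge\w{line}_r)\to(\w{back}(\w{line}_r\vee\w{air},\w{out})\wedge\w{land}_r)\big)\\
\w{land}_r:={}&\All\X(\w{air}\to\All\X(\w{down}\wedge\w{pos}_1\wedge\Ex(\w{line}_r\U(\w{line}_r\wedge\w{pad}))))\\
\w{jump}_4:={}&(\w{fall}\wedge\w{pos}_1)\to\co{\Ag}\big(((\w{fall}\vee\w{up})\U\w{air})\\
&\qquad\wedge((\w{fall}\vee\w{up}\vee\w{air}\vee\w{down})\U\w{exit}_{\w{fall}})\big)\\
\w{accept}:={}&\G\Big(\w{air}\vee\bigvee_{\ell\in L_P}(\ell\wedge g_\ell)\Big)\wedge\theta_P\\
\w{quit}:={}&(\w{start}\vee\w{seek}\vee\w{query})\U\w{exit}_{\w{query}}\\
\w{clash}:={}&(\neg\w{no}\U\w{yes})\wedge((\w{start}\vee\w{seek}\vee\w{query}\vee\w{yes}\vee\w{cmp})\U\w{no}).
\end{align*}
If $P$ has no jumps, we omit the formulas $\w{jump}_j$ and read $\w{air}$ as $\bot$.
\end{definition}

If $\theta_P$ is $\F\w{acc}$, both formulas belong to ATL$^+$. We use $\chi^1_P$ only for machines without queries, and then write $R(Y)$ for the recognized relation. We use $\chi_P^2$ only if there are at least two agents.

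\begin{lemma}
\label{lem:mach1}
Let $P$ recognize $R$. If $\exists Y\,\neg R(Y)$, then $\chi^1_P$ is satisfiable. If $\exists Y\,\forall Z\,R(Y,Z)$, then $\chi^2_P$ is satisfiable. In both cases there is a countable turn-based model, which is finitely branching if $P$ has no jumps.
\end{lemma}
\begin{proof}
Fix a witness $Y$, and let $J(v)$ always be the set of all positive integers. Start from $G_{\Pi_P}$. Give $\w{zero}_i$, $\w{pos}_i$ and $y$ their intended meaning at the nodes $(\ell,v)$, and make them false elsewhere. If $P$ has jumps, add a looping node that satisfies $\w{out}$, and a node $a_v$ that satisfies $\w{air}$ for every $v$ with $v_1=0$. For these $v$, add edges from $(\w{up},v)$ to $a_v$ and to the $\w{out}$-node, and from $a_v$ to $(\w{down},v+me_1)$ for all $m>0$. For $\chi^1_P$, agent~$1$ owns all nodes. For $\chi^2_P$, agent~$1$ owns the query nodes and agent~$2$ owns the rest.

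We first check $\w{base}$ at $(o,0)$. Lemma~\ref{lem:grid1} gives $\w{grid}_{\Pi_P}$, and $\w{count}_i$, $\w{oracles}$, $\w{jump}_1$ and $\w{jump}_2$ hold by construction.

For $\w{jump}_3$, take a node $(\w{up},v)$ that satisfies $\w{pad}\wedge\w{line}_r$. A $(\w{line}_r\vee\w{air})$-walk from it can change only the first coordinate. The only node with an $\w{out}$-successor that it can reach is therefore $(\w{up},v)$, and Lemma~\ref{lem:back} applies. The formula $\w{land}_r$ holds because we can return from $(\w{down},v+me_1)$ to $(\w{up},v)$ through $o$-nodes on the same line.

For $\w{jump}_4$, take a node $(\w{fall},v+ne_1)$ with $v_1=0$ and $n>0$. Descend to $(\w{fall},v)$, pass through $(\w{up},v)$ and $a_v$ to $(\w{down},v+(n+1)e_1)$, move to $(\w{fall},v+(n+1)e_1)$, and exit. No node is repeated before the exit, so a strategy for $\Ag$ produces this walk.

The paths from $(\w{start},0)$ that satisfy $\w{accept}$ are exactly the accepting $(Y,J)$-runs, with an $\w{air}$-node inserted in each jump. This proves the claim about $\chi^1_P$.

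For $\chi^2_P$, let $\sigma$ be a strategy of agent~$1$. We find an outcome from $(\w{start},0)$ that satisfies $\w{quit}$, $\w{clash}$ or $\w{accept}$.
\begin{itemize}
\item Suppose that $\sigma$ chooses the exit at some query node. Agent~$2$ can go there through $\w{seek}$-nodes, which gives $\w{quit}$.
\item Suppose that $\sigma$ answers yes at $(\ell,v)$ and no at $(\ell',v')$, where $v_2=v_2'$. Agent~$2$ can go to $(\ell,v)$ through $\w{seek}$-nodes, and after the answer to $(\ell',v')$ through $\w{cmp}$-nodes. This gives $\w{clash}$.
\item Otherwise there is a $Z\subseteq\ZZ$ such that $\sigma$ answers yes at each query node $(\ell,v)$ with $v_2\in Z$, and no at all others. Since $R(Y,Z\cap\NN)$ holds, some accepting run agrees with $Z$. The corresponding path is an outcome of $\sigma$ and satisfies $\w{accept}$.\qedhere
\end{itemize}
\end{proof}

The converse holds for arbitrary models, which need not be countable or turn-based.

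\begin{lemma}
\label{lem:mach2}
Let $P$ recognize $R$. If $\chi^1_P$ is satisfiable, then $\exists Y\,\neg R(Y)$. If $\chi^2_P$ is satisfiable, then $\exists Y\,\forall Z\,R(Y,Z)$.
\end{lemma}
\begin{proof}
Let $\M,q_0\models\w{base}$, and take $h$ from Lemma~\ref{lem:grid2}.

\emph{Counters.} By the $\w{keep}$ conjuncts of $\w{count}_i$, the values of $\w{zero}_i$ and $\w{pos}_i$ at $h(\ell,v)$ depend only on $v_i$. For $v_i=0$, the first is true and the second is false. Moreover, $\w{pos}_i$ holds for $v_i+1$ exactly if $\w{zero}_i\vee\w{pos}_i$ holds for $v_i$. By induction upwards and downwards, both variables have their intended meaning. Similarly, there is a $Y\subseteq\ZZ$ such that $y$ holds at $h(\ell,v)$ exactly if $v_2\in Y$.

It follows that $h$ is injective. Pairs with different labels have images of different sorts. If $h(\ell,v)=h(\ell,v')$, then $h(o,0)=h(o,v'-v)$ by Lemma~\ref{lem:grid2}(c). This state satisfies every $\w{zero}_i$, so $v=v'$.

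\emph{Jumps.} If $P$ has no jumps, let $J$ be any jump table. Otherwise, by $\w{jump}_2$, the states in the image of $h$ that have an $\w{air}$-successor are the states $q=h(\w{up},v)$ with $v_1=0$. Fix one, let $r=v\bmod3$, and let $b$ be a successor of an $\w{air}$-successor of $q$.

By $\w{land}_r$, the state $b$ satisfies $\w{down}\wedge\w{pos}_1$, and a $\w{line}_r$-walk leads from $b$ to some $\w{pad}$-state $q'$. Now $q'$ has an $\w{out}$-successor and is reached from $q$ by a $(\w{line}_r\vee\w{air})$-walk. So $q'=q$, by $\w{jump}_3$ and Lemma~\ref{lem:back}. Lemma~\ref{lem:grid2}(d) then gives a $\w{line}_r$-walk from $q$ to $b$. This is the image of a walk in $G_{\Pi_P}$ that changes only the first coordinate. Hence $b=h(\w{down},v+me_1)$ for some $m>0$. Let $J(v)$ be the set of all $m$ that arise in this way.

To see that $J(v)$ is infinite, let $n>0$ and take the positional path that $\w{jump}_4$ provides at $h(\w{fall},v+ne_1)$. The only arrows among the labels $\w{fall}$, $\w{up}$ and $\w{down}$ are the three that we added. So the first until formula forces the path to visit
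\[
h(\w{fall},v+ne_1),\ h(\w{fall},v+(n-1)e_1),\ \dots,\ h(\w{fall},v),\ h(\w{up},v)
\]
and then an $\w{air}$-state. Next comes $h(\w{down},v+me_1)$ for some $m\in J(v)$. None of these states satisfies $\w{exit}_{\w{fall}}$; for the $\w{air}$-state this follows from $\w{exits}$ at its predecessor. The $\w{down}$-state has no successor satisfying $\w{air}$ or $\w{exit}_{\w{fall}}$, so the second until formula forces the next state to be $h(\w{fall},v+me_1)$. If $m\leq n$, this state has occurred before. The path would then cycle forever without reaching $\w{exit}_{\w{fall}}$. So $m>n$, and $J$ is a jump table.

\emph{Runs.} We have now described all sorted successors of the states $h(\ell,v)$, and all passages from them through $\w{air}$. So the paths from $h(\w{start},0)$ that satisfy $\w{accept}$, with their $\w{air}$-states deleted, are exactly the images of the accepting $(Y,J)$-runs. If $\chi^1_P$ holds at $q_0$, there are no such paths, and $R(Y\cap\NN)$ fails.

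Suppose instead that $\chi^2_P$ holds at $q_0$, and let $Z\subseteq\NN$. At each query state $h(\ell,v)$, let agent~$1$ choose an action that forces $\w{yes}$ if $v_2\in Z$, and one that forces $\w{no}$ otherwise. Such actions exist by $\w{oracles}$, and the choice is well defined because $h$ is injective. Choose arbitrary actions elsewhere. Some outcome of this strategy from $h(\w{start},0)$ satisfies $\w{quit}$, $\w{clash}$ or $\w{accept}$.

It cannot satisfy $\w{quit}$. By $\w{exits}$, the state before the exit would be a query state in the image of $h$, and there the strategy forces a sorted successor.

Nor can it satisfy $\w{clash}$. Otherwise it would visit a yes-state, at some point $v$, before its first no-state, at some point $v'$. The label $o$ does not occur on this part of the path, so each of the two states is entered from its query. Hence $v_2\in Z$ and $v_2'\notin Z$. But without passing through $o$, the path cannot return to $\w{start}$ or $\w{seek}$ after the yes-state. Until the no-state it therefore visits only yes-labels, queries and $\w{cmp}$. No arrow leaving these labels changes the second coordinate, so $v_2=v_2'$, a contradiction.

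So the outcome satisfies $\w{accept}$. The corresponding accepting run enters yes-labels and no-labels only from their queries, so it agrees with $Z$. Hence $R(Y\cap\NN,Z)$ holds, and $Z$ was arbitrary.
\end{proof}

\begin{theorem}
\label{thm:lower}
Each satisfiability problem in Table~\ref{tab} is hard for the level shown.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:tiling} covers the entries $\Sigma^0_1$ and $\Sigma^1_1$. For the others we use the following normal forms \cite{Rogers}, in which $Y$ and $Z$ range over subsets of $\NN$. In each case, Lemmas~\ref{lem:mach1} and~\ref{lem:mach2} show that the stated formula gives a reduction.

Every $\Sigma^1_2$ set is $\{n\mid\exists Y\,\neg R(n,Y)\}$ for a $\Sigma^1_1$ relation $R$. Take $\chi^1_P$. With $P$ from Lemma~\ref{lem:machines}(b), we get both entries for ATL$^*$ with one agent. With $P$ from (c), we get the entry for ATL$^+$ with one agent over countable models.

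Every $\Sigma^1_2$ set is also $\{n\mid\exists Y\,\forall Z\,R(n,Y,Z)\}$ for a $\Sigma^0_2$ relation $R$. To see this, start from the form $\exists Y\,\forall f\,\exists m\,S$ and code $f$ by the gaps between successive elements of an infinite set $Z$. Then $R$ says that $Z$ is finite or some initial segment of the coded sequence satisfies $S$. The formula $\chi^2_P$, with $P$ from (a), gives the entry for ATL$^+$ with two or more agents over finitely branching models.

Finally, every $\Sigma^1_3$ set is $\{n\mid\exists Y\,\forall Z\,R(n,Y,Z)\}$ for a $\Sigma^1_1$ relation $R$. The formula $\chi^2_P$ gives the remaining entries, with $P$ from (b) for ATL$^*$ and from (c) for ATL$^+$.
\end{proof}

\section{Upper Bounds}
\label{sec:upper}
Nesting strategic quantifiers does not raise the degree any further, because the truth values of all subformulas can be guessed together with the model. The lower entries for ATL$^+$ rest on the following observation.

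\begin{lemma}
\label{lem:koenig}
Let $\gamma$ be an ATL$^+$ objective, and let $\mathcal{T}$ be a finitely branching tree of walks from one state, with states labelled by the state subformulas of $\gamma$. Whether some infinite branch of $\mathcal{T}$ satisfies $\gamma$ is arithmetical in $\mathcal{T}$ and the labelling. So is whether all infinite branches do.
\end{lemma}
\begin{proof}
Say that a walk \emph{confirms} $\X\phi$ if it has a second state and that state is labelled $\phi$. It confirms $\phi\U\phi'$ if it contains a $\phi'$-state preceded only by $\phi$-states. A path satisfies such a formula exactly if one of its prefixes confirms it.

Put $\gamma$ in disjunctive normal form. By K\"onig's lemma, some branch satisfies a given disjunct exactly if some walk in $\mathcal{T}$ confirms all its positive conjuncts and has arbitrarily long extensions in $\mathcal{T}$ that confirm none of the negated formulas. This condition is arithmetical. For the second claim, apply the first to $\neg\gamma$.
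\end{proof}

\begin{theorem}
\label{thm:main}
Each satisfiability problem in Table~\ref{tab} is complete for the level shown. In none of these cases is the set of valid formulas recursively enumerable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lower}, completeness needs only the upper bounds. A finite model has finitely many strategies, and checking one of them is an instance of linear-time model checking. So truth in a finite model is decidable, and finite satisfiability is $\Sigma^0_1$.

Removing unreachable states does not affect truth, so finitely branching models may be taken to be countable. A countable model, with its states labelled by state subformulas of $\phi$, can be coded by a subset of $\NN$. Being such a code, and being finitely branching, are arithmetical conditions. Let $\w{Win}(q,C,\gamma)$ be the truth condition of $\co{C}\gamma$ at $q$, with the state subformulas of $\gamma$ read from the labels.

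By induction on subformulas, $\phi$ is satisfiable exactly if there is a code in which some state is labelled $\phi$, the labels respect the valuation and the Boolean connectives, and each subformula $\co{C}\gamma$ labels exactly the states $q$ with $\w{Win}(q,C,\gamma)$. If every $\w{Win}$ condition is $\Sigma^1_m$ or $\Pi^1_m$ in the code, this statement is $\Sigma^1_{m+1}$. Here $m=0$ means arithmetical. Whether a given path satisfies $\gamma$ is arithmetical, so we have the following cases.
\begin{itemize}
\item In general, $\w{Win}$ says that there is a strategy all of whose outcomes satisfy $\gamma$. So we can take $m=2$.
\item With one agent, $\w{Win}$ says that all paths satisfy $\gamma$, or that some positional path does. So we can take $m=1$.
\item For ATL$^+$ over finitely branching models, apply Lemma~\ref{lem:koenig} to the tree of walks consistent with a given strategy. Only the quantifier over strategies remains, so we can take $m=1$.
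\item If in addition there is only one agent, apply Lemma~\ref{lem:koenig} to the tree of all walks from $q$ and to the tree of positional walks from $q$. This gives $m=0$.
\end{itemize}
These are the bounds in the table. Finally, in each case validity is $\Pi^0_1$-hard, and hence not recursively enumerable.
\end{proof}

\section{Conclusion}
Restricting the agents of ATL$^*$ to memoryless strategies turns a decidable satisfiability problem into a highly undecidable one. One agent is enough, as is the addition to ATL of the single construct $\co{\Ag}(\X\beta\wedge(\beta\U\epsilon))$. By Theorem~\ref{thm:tiling}, none of ATL$^+_{\mathrm{Ir}}$, ATL$^*_{\mathrm{Ir}}$ and IATL has a sound and complete recursive axiomatization over any of the classes considered. They also lack the finite model property, since finite satisfiability is recursively enumerable and general satisfiability is not.

Two questions about exact degrees remain. Our lower bounds for countable models also hold for models of arbitrary cardinality, but our upper bounds use countability. And for IATL over infinite models we have proved only $\Sigma^1_1$-hardness.

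It would also be interesting to know which objectives can be added to ATL$_{\mathrm{Ir}}$ without losing decidability. Objectives for which memory never helps are harmless, since they have the same meaning as under perfect recall. We do not know whether the objective $\F p\wedge\F q$ on its own already leads to undecidability.

\end{document}
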